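\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\gh}{{\mathfrak h}}
\newcommand{\gq}{{\mathfrak q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Delocalization in randomly twisted quantum layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

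\begin{abstract}
We study the Dirichlet Laplacian on the layer obtained by rotating a planar cross-section through an angle $\theta(x)$, $x\in\R^2$. The cross-section is any Jordan domain, other than a disc, with a rotational symmetry of order at least three. We show that a suitable periodic twisting creates a quantum Hall phase, although the operator is real and contains no potential or magnetic field. For weak Anderson-type perturbations of this twisting we prove a metal--insulator transport transition. Near the bottom of the spectrum wave packets spread more slowly than any power of time, while at higher energies the upper transport exponent is at least $1/2$. Moreover, the half-layer has an interval of absolutely continuous spectrum for every realization of the disorder.
\end{abstract}

\maketitle

{\bf AMS 2020 Mathematics Subject Classification:} 82B44, 47B80, 81Q37, 35B27\\

{\bf Keywords:} randomly twisted layer, Dirichlet Laplacian, dynamical delocalization, absolutely continuous spectrum, effective magnetic field

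\section{Introduction}

Twisting a Dirichlet waveguide of non-circular cross-section acts on a quantum particle like a repulsive potential \cite{ekk}. Kirsch, Krej\v{c}i\v{r}\'ik and Raikov \cite{kkr} considered thin tubes with a random twisting of Anderson type. By comparison with 1D Schr\"odinger operators, they obtained Lifshits tails at the bottom of the spectrum. Such tails are the usual signature of localized states (see \cite{ks} for another random waveguide). This article deals with the opposite question: can a randomly twisted structure conduct? For a tube with smooth cross-section one does not expect so. We show that it can when there are two longitudinal directions.

Let $m\subset\R^2$ be a bounded domain, and let $\theta\in C^1(\R^2;\R)$ have bounded gradient. The twisted layer is
$$
{\mathcal M}_\theta:=\{({\mathcal R}(\theta(x))y,\,x)\;|\;y\in m,\ x\in\R^2\}\subset\R^4,
$$
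where ${\mathcal R}(\phi)$ is the clockwise rotation of the plane by the angle $\phi$. Let $\cH_\theta$ be the Dirichlet Laplacian on ${\mathcal M}_\theta$, and $\cH_\theta^+$ the Dirichlet Laplacian on the half-layer ${\mathcal M}_\theta\cap\{x_2>0\}$. Our only assumption on the cross-section is the following.
\begin{itemize}
\item[(A)] $m$ is a Jordan domain containing the origin, it is invariant under the rotation by $2\pi/n$ for some $n\geq3$, and it is not a disc.
\end{itemize}
All regular polygons qualify, and no thinness is required. We consider twistings
\begin{equation}\label{alloy}
\theta_\omega(x)=\theta_0(x)+\sum_{j\in\Z^2}\lambda_j(\omega)\,w(x-j),
\end{equation}
where $\nabla\theta_0$ is $N\Z^2$-periodic for some integer $N$, the $\lambda_j$ are independent and identically distributed, and $w\in C^1_0(\R^2;\R)$ does not vanish identically. The spectrum of $\cH_{\theta_\omega}$ is almost surely constant, and we denote its infimum by $\Sigma_0$.

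Let $\chi_j$, $j\in\Z^2$, be the indicator of the cell $\{x\in Nj+[0,N)^2\}$, and $\jb{x}:=(1+|x|^2)^{1/2}$. Transport at the energies selected by $\cX\in C_0^\infty(\R)$ is measured by the moments
$$
{\mathsf M}_p(\cX,T):=\frac1T\int_0^T\E\,\big\|\jb{x}^{p/2}e^{-it\cH_{\theta_\omega}}\cX(\cH_{\theta_\omega})\chi_0\big\|_2^2\,dt,
$$
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Our results are collected in the next theorem.

\begin{theorem}\label{main}
For every $m$ satisfying {\rm (A)} and every $w$ as above, there exist a smooth $\theta_0$ with periodic gradient, a number $\lambda_*>0$, and energies $E_0<E_-<E_+$, such that the following holds whenever $|\lambda_j|\leq\lambda_*$ for all $j$.\\
{\rm (i)} For every realization, $[E_-,E_+]\subset\sigma_{\rm ac}(\cH^+_{\theta_\omega})$.\\
{\rm (ii)} For no realization is $\cH_{\theta_\omega}$ completely localized in $[E_0,E_-]$, in the sense of Theorem \ref{tnoloc} below.\\
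{\rm (iii)} Let $\lambda_0$ have a density of bounded variation. If $\cX\in C_0^\infty(-\infty,E_+)$ equals one on $[E_0,E_-]$, then
\begin{equation}\label{diff}
\limsup_{T\to\infty}\frac{\ln{\mathsf M}_p(\cX,T)}{\ln T}\geq\frac p2-1,\quad p>2.
\end{equation}
{\rm (iv)} Let this density belong to $C_0^\infty(\R)$ and have an interval as its support. Then there is $\delta_0>0$ such that ${\mathsf M}_p(\cX,T)=O(T^a)$ for all $p,a>0$ and all $\cX\in C_0^\infty(-\infty,\Sigma_0+\delta_0)$.
\end{theorem}

The coefficient $1/2$ in \eqref{diff} is the diffusive one. Parts (i) and (ii) need no regularity of the law and include Bernoulli disorder. In fact, they hold for all $\theta$ with $\|\nabla(\theta-\theta_0)\|_\infty$ small.

The effective-potential picture suggests a different outcome. In the thin limit it replaces $\cH_\theta$ by the real operator $-\Delta+c|\nabla\theta|^2$ in the plane, for which scaling theory predicts localization at all energies \cite{aalr}. But the rotation by $2\pi/n$ commutes with $\cH_\theta$ for \emph{every} $\theta$, and for $n\geq3$ it has eigenspaces which are not invariant under complex conjugation. Our main new observation is that on such an eigenspace twisting also produces a magnetic field. This effect is present for every cross-section satisfying (A) (Lemma \ref{lhel}), and it can be separated from the repulsive potential (Theorem \ref{teff}). Hence a twisted layer can imitate the Landau Hamiltonian.

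Dynamical delocalization for random Landau Hamiltonians was proved by Germinet, Klein and Schenker \cite{gks}, following the index theory of \cite{ass,bes,ag}. Related results are \cite{prr} on disordered Chern insulators, \cite{lt} on obstructions to localized bases, and \cite{fgw,bw} on absolutely continuous edge spectrum. Once a non-zero index is available, we adapt the ideas of these works. From physics we borrow the ideas of a Hall phase with zero mean flux \cite{hal}, of two conjugate Hall sectors in a time-reversal invariant system \cite{km}, and of gauge fields induced by helical waveguides \cite{rech}. For the lattice Anderson model with uniform disorder, the recent preprints \cite{o1,o2} obtain absolutely continuous spectrum in dimensions $d\geq3$ and pure point spectrum for $d=2$; we do not use them.

Let us note the limits of Theorem \ref{main}. It concerns layers rather than the tubes of \cite{kkr}, the background $\theta_0$ is specially constructed, and the disorder is weak. We do not determine the spectral type of the full layer in $[E_0,E_-]$, where delocalization may be confined to a single energy.

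The article is arranged as follows. Section \ref{s2} contains the definitions, a locality estimate, and the properties of the index. In Section \ref{s3} we approximate a part of $\cH_\theta$ by 2D magnetic Schr\"odinger operators and construct $\theta_0$. In Section \ref{s4} we prove the four parts of Theorem \ref{main} as Theorems \ref{tac}, \ref{tnoloc}, \ref{ttrans}, and \ref{tloc}.

\section{Definitions and auxiliary results}\label{s2}

Set $D:=-i\nabla_x$, $\partial_\tau:=y_1\partial_{y_2}-y_2\partial_{y_1}$, and $L:=-i\partial_\tau$. For an open set $\Omega\subset\R^2$, let $\cH_\theta^\Omega$ be the Dirichlet Laplacian on ${\mathcal M}_\theta\cap\{x\in\Omega\}$. Untwisting as in \cite{kkr}, we identify it with the operator of the form
$$
Q_\theta[u]:=\|\nabla_yu\|^2+\|(D+\nabla\theta\,L)u\|^2,\quad u\in{\rm H}^1_0(m\times\Omega).
$$
Identifying $y$ with $y_1+iy_2$, put
$$
\gh:=\{f\in{\rm L}^2(m)\;|\;f(e^{2\pi i/n}y)=e^{2\pi i/n}f(y)\}.
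$$
The functions in $\gh$, extended by zero, contain only the angular momenta $l\in1+n\Z$. The subspace ${\rm L}^2(\Omega;\gh)$ reduces $\cH^\Omega_\theta$ and all multiplications by functions of $x$. We denote by $H^\Omega_\theta$ the part of $\cH^\Omega_\theta$ in this subspace. The superscript is omitted for $\Omega=\R^2$ and replaced by $+$ for $\Omega=\{x_2>0\}$. Functions of these operators are extended by zero outside $\Omega$. We write $\one_S$ for the indicator of $\{x\in S\}$, and $\one_{>R}:=\sum_{|j|>R}\chi_j$, $\one_{\leq R}:=1-\one_{>R}$.

\begin{lemma}\label{lloc}
Let $\psi\in C_0^\infty(\R)$, $K>0$, $R\geq1$. The following bounds hold uniformly in $\theta$, $\Omega$, and $\psi$ in a bounded subset of $C_0^\infty(\R)$.\\
{\rm (i)} $\|\one_{S'}\psi(\cH_\theta^\Omega)\one_S\|\leq CR^{-K}$ if $\dist(S,S')\geq R$.\\
{\rm (ii)} $\|(\psi(\cH_\theta^\Omega)-\psi(\cH_{\theta'}^{\Omega'}))\one_S\|\leq CR^{-K}$ if $(\Omega,\theta)$ and $(\Omega',\theta')$ coincide in the $R$-neighbourhood of $S$.\\
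{\rm (iii)} The rank of $\psi(\cH_\theta^\Omega)$ is at most $CR^2$ if ${\rm diam}\,\Omega\leq R$.\\
{\rm (iv)} The $l$-th singular value of $\psi(\cH_\theta^\Omega)\chi_j$ is at most $Cl^{-K}$.\\
If $S$ is a cell, then {\rm (i)} and {\rm (ii)} also hold in the trace norm.
\end{lemma}

\begin{proof}
As in \cite{cgt}, write $\psi(\cH)=\int a(t)\cos(t\sqrt{\cH})\,dt$ with a Schwartz function $a$. The Dirichlet wave equation has unit propagation speed, so only $|t|\geq R$ contributes in (i) and (ii). In (iii) the domain lies in a box of size $C\times C\times R\times R$, and we use domain monotonicity. To get (iv), replace $\Omega$ by its intersection with a large square around the cell, and apply (ii) and (iii). Finally, an operator of norm $O(R^{-2K})$ whose $l$-th singular value is $O(l^{-4})$ has trace norm $O(R^{-K})$.
\end{proof}

Next, we recall the index of \cite{ass,bes}. Let $\Theta(x):=(x_1+ix_2)/|x|$. For any bounded operator $B$ we have
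\begin{equation}\label{comm}
\|\chi_i[B,\Theta]\chi_j\|\leq C\,\frac{\jb{i-j}}{\jb{j}}\,\|\chi_iB\chi_j\|,
\end{equation}
both in the operator norm and in the Hilbert--Schmidt norm. Call a self-adjoint $B$ \emph{admissible} if $[B,\Theta]$ and all $B\chi_j$ are compact. By Lemma \ref{lloc} and \eqref{comm}, $\psi(H^\Omega_\theta)$ is admissible for real $\psi\in C_0^\infty(\R)$.

Let $v$ be a bounded function such that $v(x)-v_\infty(x/|x|)\to0$ at infinity, with $v_\infty$ continuous. By the Stone--Weierstrass theorem, admissible operators commute with $v$ modulo compact operators. If $P$ is an admissible projection, then $P\Theta P$ is Fredholm on ${\rm Ran}\,P$, and we denote its index by $\Ind P$. The elementary properties of the Fredholm index give the following facts.
\begin{itemize}
\item If $v_\infty$ has no zeros, then $PvP$ has index $\deg v_\infty\cdot\Ind P$. In particular, $\Ind P$ is invariant under translations of $P$.
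\item $\Ind$ is additive on mutually orthogonal admissible projections, and constant along norm-continuous paths of admissible projections.
\item If $\|[P,\Theta]\|<1$, then $P\Theta P$ is invertible on ${\rm Ran}\,P$, so $\Ind P=0$.
\end{itemize}

\section{Approximation of $H_\theta$ by 2D magnetic Schr\"odinger operators}\label{s3}

The twisting $\theta_0$ will be the sum of a linear function, a small periodic corrugation, and a slow modulation of this corrugation. We introduce the three terms in turn.

\subsection{Constant twisting}
For $k\in\R$ and $\gamma>0$, let ${\mathsf h}(k,\gamma)$ be the operator in $\gh$ of the form $\|\nabla_yf\|^2+\|(k+\gamma L)f\|^2$, $f\in{\rm H}_0^1(m)\cap\gh$. Let $\cE(k,\gamma)$ be its lowest eigenvalue, which tends to infinity as $|k|\to\infty$. For $\theta=\gamma x_1$, the Fourier transform decomposes $H_\theta$ into the operators ${\mathsf h}(k_1,\gamma)+k_2^2$.

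The minimum point of $\cE(\cdot,\gamma)$ plays the role of a vector potential. If it were proportional to $\gamma$, this potential would be a multiple of $\nabla\theta$, hence a pure gauge. The next lemma excludes this.

\begin{lemma}\label{lhel}
Assume {\rm (A)}. For all large $\gamma$, the function $\cE(\cdot,\gamma)$ has a unique minimum point $k(\gamma)$. The minimum is non-degenerate, and it is a simple eigenvalue of ${\mathsf h}(k(\gamma),\gamma)$. The function $k(\gamma)/\gamma$ is real analytic and not constant.
\end{lemma}

\begin{proof}
Let $r_0:=\dist(0,\partial m)$. The exterior of $m$ is open, connected and unbounded, and its boundary is $\partial m$. So it meets every circle $|y|=r>r_0$. Therefore a function in ${\rm H}_0^1(m)$ with a single angular momentum vanishes for $|y|>r_0$. The eigenfunctions of ${\mathsf h}(k,\gamma)$ are real analytic in $m$, and $m$ contains points with $|y|>r_0$. Hence
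\begin{equation}\label{noL}
\text{no eigenfunction of ${\mathsf h}(k,\gamma)$ is an eigenfunction of $L$.}
\end{equation}

\emph{Step 1: the limit $\gamma\to\infty$.} Put $e_{l,i}:=(j_{|l|,i}/r_0)^2$, where $j_{l,i}$ is the $i$-th positive zero of the Bessel function $J_l$. Consider sequences $\gamma\to\infty$, $k\in\R$, and normalized $f$ of bounded energy. In terms of the angular components $f_l$, the energy is
$$
\|\nabla_yf\|^2+\sum_l(k+\gamma l)^2\|f_l\|^2 .
$$
Along a subsequence, $f$ converges in ${\rm L}^2$ and weakly in ${\rm H}^1_0(m)$ to a function $f_\infty$ with a single angular momentum $l$, and $k+\gamma l$ converges to some $\kappa$. The lower limit of the energy is at least $\|\nabla_yf_\infty\|^2+\kappa^2$, and $f_\infty$ is supported in $|y|\leq r_0$. Conversely, the Dirichlet eigenfunctions of that disc can serve as test functions. By the mini-max principle, as $\gamma\to\infty$:
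\begin{itemize}
\item[(a)] the $i$-th eigenvalue of ${\mathsf h}(\kappa-\gamma,\gamma)$ tends to $e_{1,i}+\kappa^2$;
\item[(b)] the minimum points $k$ of $\cE(\cdot,\gamma)$ satisfy $k+\gamma\to0$, since $|l|\geq2$ for all $l\in1+n\Z$ other than $1$;
\item[(c)] the $i$-th eigenvalue of $-\Delta_y+\gamma^2L^2$ on the whole of ${\rm L}^2(m)$ tends to $e_{0,i}$.
\end{itemize}
The form of ${\mathsf h}(\kappa-\gamma,\gamma)$ differs from that of ${\mathsf h}(-\gamma,\gamma)$ by $2\kappa\jb{\gamma(L-1)f,f}+\kappa^2\|f\|^2$. This perturbation is relatively bounded uniformly in $\gamma$. By (a) and analytic perturbation theory, $\cE(\kappa-\gamma,\gamma)$ continues to a simple eigenvalue which is holomorphic and uniformly bounded in a disc $|\kappa|<\kappa_0$ independent of $\gamma$. By Vitali's theorem, its second derivative tends to $2$ uniformly near $\kappa=0$. Together with (b), this proves uniqueness, non-degeneracy and simplicity. It also shows that $k(\gamma)/\gamma$ is analytic and tends to $-1$. It remains to prove that $k(\gamma)\neq-\gamma$ for large $\gamma$.

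\emph{Step 2: an identity for the angular momentum.} Suppose that $k(\gamma)=-\gamma$, and let $f$ be the ground state of ${\mathsf h}(-\gamma,\gamma)$. The Feynman--Hellmann formula gives $\jb{(L-1)f,f}=0$. Introduce the real operator
$$
B:=-\Delta_y+\gamma^2L^2-\cE(-\gamma,\gamma)\quad\text{in }{\rm L}^2(m).
$$
Since $j_{1,1}<j_{0,2}$, its second eigenvalue is positive by (a) and (c). Write $(y_1-iy_2)f=\xi+i\zeta$ with real $\xi,\zeta\in{\rm H}^1_0(m)$. Choose the phase of $f$ so that $\zeta$ is orthogonal to the real ground state of $B$. With $r=|y|$, the equation for $f$ gives
$$
B(\xi+i\zeta)=-2(\partial_{y_1}-i\partial_{y_2})f=\big(-2r^{-1}\partial_r+2ir^{-2}\partial_\tau\big)(\xi+i\zeta).
$$
The imaginary part reads
\begin{equation}\label{zeta}
B\zeta=-2r^{-1}\partial_r\zeta+2r^{-2}\partial_\tau\xi .
\end{equation}
Since $f(0)=0$, the functions $\xi$ and $\zeta$ vanish to second order at the origin. In particular $\int r^{-1}\zeta\,\partial_r\zeta\,dy=0$, and we obtain
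$$
\jb{B\zeta,\zeta}=2\int r^{-2}\zeta\,\partial_\tau\xi\,dy=-\jb{(L-1)f,f}=0 .
$$
Thus $\zeta=0$. Then \eqref{zeta} yields $\partial_\tau\xi=0$, that is, $Lf=f$. This contradicts \eqref{noL}.
\end{proof}

Fix a large $\gamma$ at which the derivative of $k(\gamma)/\gamma$ does not vanish, and put $\alpha:=k(\gamma)/\gamma$. Conjugation by $e^{i\alpha\theta(x)}$ replaces $L$ by $L+\alpha$ in $Q_\theta$. It commutes with the functions of $x$, so it affects none of the quantities we study. \emph{In the rest of this section $L$ stands for $L+\alpha$}, with $\alpha$ fixed, and $\cE$ is redefined accordingly. The minimum point now vanishes at our value of $\gamma$, and its $\gamma$-derivative does not.

Let $\varphi_k$ be the normalized ground state of ${\mathsf h}(k,\gamma)$, chosen analytic near $k=0$. By the Feynman--Hellmann formula and \eqref{noL}, the partial derivatives of $\cE$ at $(0,\gamma)$ satisfy
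\begin{equation}\label{der}
\begin{gathered}
\cE_k=2\gamma\jb{L\varphi_0,\varphi_0}=0,\qquad \cE_{kk}>0,\\
\cE_\gamma=2\gamma\|L\varphi_0\|^2>0,\qquad \cE_{k\gamma}=2\gamma\,\partial_k\|L\varphi_k\|^2\big|_{k=0}\neq0 .
\end{gathered}
\end{equation}

\subsection{Periodic corrugation}
Let $\Gamma\subset\Z^2$ be a lattice with reciprocal lattice $\Gamma^*$, and let $\vartheta\in C^1$ be real and $\Gamma$-periodic. For $k\in\R^2$, denote by $F(k,\vartheta)$ the lowest eigenvalue of the form
$$
\|\nabla_yu\|^2+\|(D+k+\nabla(\gamma x_1+\vartheta)L)u\|^2
$$
on $\Gamma$-periodic $\gh$-valued functions. Scalar products of periodic functions are averages over a period. We write $\partial_gF$ for the derivative with respect to $\vartheta$ in the direction $g$.

\begin{lemma}\label{lcor}
There exist $\Gamma$ and a smooth $\Gamma$-periodic $\vartheta_*$ such that $F(\cdot,\vartheta_*)$ has a unique minimum point $k_*$ modulo $\Gamma^*$, the minimum is non-degenerate, and it is a simple eigenvalue. Moreover, there are real $\Gamma$-periodic functions $g_1,g_2\in C^\infty$ and $g_3=\sum_jc_jw(\cdot-j)$, with bounded $c_j\in\R$, such that at $(k_*,\vartheta_*)$ we have
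\begin{equation}\label{gs}
\partial_{g_1}F=0,\qquad\partial_{g_1}\nabla_kF\neq0,\qquad\partial_{g_2}F=\partial_{g_3}F=1 .
\end{equation}
\end{lemma}

\begin{proof}
Take $\Gamma=N_1\Z\times N_2\Z$, $q=2\pi(N_1^{-1},N_2^{-1})$, $q'=(q_1,-q_2)$, and
$$
\vartheta=a\sin(q\cdot x)+b\sin(q'\cdot x).
$$
Put $e(k):=\cE(k_1,\gamma)+k_2^2$. Then $F(k,0)=\min_{k'\in\Gamma^*}e(k+k')$. So the statements about the minimum hold for $a=b=0$, and they persist for small $a,b$. Near the origin $F$ is analytic in $(k,a,b)$. Translations of $x$ show that it is even in $a$ and in $b$. Hence
$$
F=e(k)+a^2S(k,q)+b^2S(k,q')+O(a^4+b^4),
$$
and by reflection $S(k_1,k_2,q')=S(k_1,-k_2,q)$.

We compute $S$ by second-order perturbation theory. The term of the form which is linear in $a$ couples $\varphi_{k_1}$ only to the functions $e^{\pm iq\cdot x}f$, with matrix element
$$
\beta_\pm(f)=\big(q\cdot k\pm\tfrac12|q|^2\big)\jb{L\varphi_{k_1},f}+\gamma q_1\jb{L\varphi_{k_1},Lf}.
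$$
For small $q$, the term quadratic in $a$ and the excited states of ${\mathsf h}(k_1\pm q_1,\gamma)$ contribute $O(|q|^2)$ to $S$ and to $\nabla_kS$. Up to this error,
$$
S(k,q)=-\sum_\pm\frac{|\beta_\pm|^2}{d_\pm},\qquad\beta_\pm:=\beta_\pm(\varphi_{k_1\pm q_1}),\quad d_\pm:=e(k\pm q)-e(k).
$$
Set $d:=\frac12\cE_{kk}q_1^2+q_2^2$. At $k=0$, \eqref{der} gives $\jb{L\varphi_0,\varphi_{\pm q_1}}=O(|q|)$ and
\begin{align*}
|\beta_\pm|^2&=\tfrac14q_1^2\cE_\gamma(\cE_\gamma\pm q_1\cE_{k\gamma})+O(|q|^4),&\partial_{k_2}|\beta_\pm|^2&=O(|q|^3),\\
d_\pm&=d\pm\tfrac16\cE_{kkk}q_1^3+O(|q|^4),&\partial_{k_2}d_\pm&=\pm2q_2 .
\end{align*}
Consequently,
\begin{align}
S(0,q)&=-\frac{\cE_\gamma^2q_1^2}{2d}+O(|q|),\label{S0}\\
\partial_{k_2}S(0,q)&=\frac{\cE_\gamma q_1^3q_2}{d^2}\Big(\cE_{k\gamma}-\frac{\cE_\gamma\cE_{kkk}\,q_1^2}{3d}\Big)+O(|q|).\label{S2}
\end{align}
Both leading terms are homogeneous of degree zero. By \eqref{der} they are non-zero if $q_1/q_2>0$ is small. Fix such a rational direction, on which the first non-trivial homogeneous Taylor term of $\hat w(q):=\int e^{-iq\cdot x}w(x)\,dx$ does not vanish either. For large $N_1,N_2$ in the corresponding ratio, the numbers $S(0,q)$, $\partial_{k_2}S(0,q)$ and $\hat w(q)$ are all non-zero.

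At the origin, the Jacobian determinant of $(F,\partial_{k_2}F)$ with respect to $(a^2,b^2)$ is $-2S(0,q)\,\partial_{k_2}S(0,q)\neq0$. Let $\vartheta_*$ correspond to small $a=b>0$, so that $k_*=O(a^2)$. The determinant is still non-zero there. Thus $g_1$ and $g_2$ can be found among the linear combinations of the two sines.

Finally, put $g:=\sum_j{\rm Im}\big(e^{iq\cdot j}/\hat w(q)\big)\,w(\cdot-j)$. By Poisson summation, $g-\sin(q\cdot x)$ contains none of the frequencies $\pm q,\pm q'$. By translation invariance, the Taylor expansion of $F$ in $\vartheta$ has no linear term, and its quadratic term is diagonal in the Fourier basis. Hence $\partial_gF=2aS(0,q)+O(a^2)\neq0$ for small $a$, and we take for $g_3$ a multiple of $g$.
\end{proof}

Put $\theta_*:=\gamma x_1+\vartheta_*$ and $E_*:=F(k_*,\vartheta_*)$, and let $\Phi$ be the normalized periodic eigenfunction. After a further conjugation by $e^{ik_*\cdot x}$, the form of $H_\theta$ becomes
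$$
Q_\theta[u]=\|\nabla_yu\|^2+\|(\Pi+\nabla(\theta-\theta_*)L)u\|^2,\qquad\Pi:=D+k_*+\nabla\theta_*L .
$$
Let $\cF$ be its domain with the ${\rm H}^1$-norm, and put $\gq[u]:=Q_{\theta_*}[u]-E_*\|u\|^2\geq0$. Note that
\begin{equation}\label{norm}
\|u\|_\cF^2\leq C(\gq[u]+\|u\|^2).
\end{equation}
Choose $\delta>0$ such that all non-zero vectors of $\Gamma^*$ are longer than $3\delta$. Write the Bloch decomposition $u=\int e^{ik\cdot x}u_k\,dk$ over the Brillouin zone centred at zero, and split
$$
u=\phi\,\Phi+u^\perp,\qquad\phi(x):=\int_{|k|<\delta}e^{ik\cdot x}\jb{u_k,\Phi}\,dk .
$$
The two terms are orthogonal, and $\|\phi\Phi\|=\|\phi\|_{{\rm L}^2(\R^2)}$.

\begin{lemma}\label{ldec}
{\rm (i)} We have $\|\nabla\phi\|^2+\|u^\perp\|_\cF^2\leq C\gq[u]$.\\
{\rm (ii)} Let $g\in C^1$ be real and $\Gamma$-periodic, and let $\mu$ be a real trigonometric polynomial with frequencies in $|k|\leq\delta$. Then
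$$
\Big|2\,{\rm Re}\jb{\Pi u,\mu\nabla g\,Lu}-\partial_gF\int\mu|\phi|^2dx\Big|\leq C_g\|\mu\|_\infty\|u\|_\cF\,\gq[u]^{1/2}.
$$
{\rm (iii)} There is $\eps_0>0$ such that if $\|\nabla(\theta-\theta_*)\|_\infty\leq\eps_0$, $\|u\|=1$, and $Q_\theta[u]\leq E_*+\eps_0$, then
$$
\frac d{ds}Q_{\theta+sg_3}[u]\Big|_{s=0}\geq\frac12 .
$$
\end{lemma}

\begin{proof}
(i) Let $\gq_k$ be the fibres of $\gq$, and $r_k:=u_k-\jb{u_k,\Phi}\Phi$. By Lemma \ref{lcor},
$$
\gq_k[u_k]\geq c|k|^2\|u_k\|^2,\qquad\gq_0[u_k]\geq c\|r_k\|_{{\rm H}^1}^2 .
$$
Since $\jb{\Pi\Phi,\Phi}=\frac12\nabla_kF=0$, the two left-hand sides differ by at most $C|k|\|u_k\|\|r_k\|_{{\rm H}^1}+|k|^2\|u_k\|^2$. Hence $|k|^2\|u_k\|^2+\|r_k\|_{{\rm H}^1}^2\leq C\gq_k[u_k]$, and we integrate in $k$.

(ii) By (i), up to the stated error we may replace $\Pi u$ by $\phi\,\Pi\Phi$ and $Lu$ by $\phi\,L\Phi$. This leaves the integral of $\mu|\phi|^2$ against a periodic function whose mean is $\partial_gF$. The Fourier transform of $\mu|\phi|^2$ vanishes on $\Gamma^*\setminus\{0\}$, so only the mean contributes.

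(iii) The assumptions imply $\|u\|_\cF\leq C$ and $\gq[u]\leq C\eps_0$. By (i), (ii) with $\mu=1$, and \eqref{gs}, the derivative is $1+O(\eps_0^{1/2})$.
\end{proof}

{\em Remark}: Part (iii) has a counterpart at the bottom $E_*^0:=\inf\sigma(\cH_{\theta_*})$ of the spectrum of the full operator, which is needed only for Theorem \ref{tloc}. Indeed, \eqref{noL} and Step 1 of Lemma \ref{lhel} apply to ${\rm L}^2(m)$ in place of $\gh$, with $l=0$ in place of $l=1$. The construction of $g_3$ and the proof of Lemma \ref{ldec} use \eqref{S0}, but neither \eqref{S2} nor $\cE_{k\gamma}\neq0$. We choose $\gamma,q,a,\eps_0$ to serve both spaces. Then (iii) also holds for the form of $\cH_\theta$, in its own gauge, with $E_*^0$ in place of $E_*$ and a non-zero multiple of $g_3$ in place of $g_3$.

\subsection{Slow modulation}
For real trigonometric polynomials $\mu,\tilde\mu$ on $\R^2$ and small $\eta>0$, set
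\begin{equation}\label{theta}
\theta_\eta(x):=\theta_*(x)+\eta\,\mu(\eta x)g_1(x)+\eta^2\tilde\mu(\eta x)g_2(x),\qquad K_\eta:=\eta^{-2}(H_{\theta_\eta}-E_*).
\end{equation}
For a function $U(X,x)$, periodic in $x$, write $(T_\eta U)(x):=\eta\,U(\eta x,x)$. Define the partial isometry
$$
J_\eta:{\rm L}^2(\R^2)\to{\rm L}^2(\R^2;\gh),\qquad J_\eta f:=T_\eta\big((\one_{|D|<\delta/\eta}f)(X)\,\Phi(x)\big).
$$
Then $J_\eta J_\eta^*u=\phi\Phi$ and $J_\eta^*J_\eta=\one_{|D|<\delta/\eta}$.

\begin{theorem}\label{teff}
There exist a positive definite matrix $M$ and a vector ${\mathbf v}\in\R^2\setminus\{0\}$ with the following property. Let $\mu,V$ be real trigonometric polynomials, and
$$
h:=(D-\mu{\mathbf v})\cdot M(D-\mu{\mathbf v})+V\quad\text{in }{\rm L}^2(\R^2).
$$
Then for a suitable linear combination $\tilde\mu$ of $V$, $\mu^2$, $\partial_1\mu$, $\partial_2\mu$, the operators $K_\eta$ are bounded below uniformly for small $\eta$, and
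\begin{equation}\label{conv}
\lim_{\eta\downarrow0}\|\psi(K_\eta)-J_\eta\psi(h)J_\eta^*\|=0
\end{equation}
for every continuous $\psi$ vanishing at infinity.
\end{theorem}

\begin{proof}
\emph{Step 1: a lower bound.} We have $\nabla(\theta_\eta-\theta_*)=\eta\mu(\eta x)\nabla g_1+O(\eta^2)$. Since $\partial_{g_1}F=0$, Lemma \ref{ldec} (ii) and \eqref{norm} give
$$
Q_{\theta_\eta}[u]-E_*\|u\|^2\geq\gq[u]-C\eta\|u\|_\cF\,\gq[u]^{1/2}-C\eta^2\|u\|_\cF^2\geq\tfrac12\gq[u]-C'\eta^2\|u\|^2 .
$$
Thus $K_\eta\geq-C'$, and by Lemma \ref{ldec} (i),
$$
\|\nabla J_\eta^*u\|^2+\eta^{-2}\|(1-J_\eta J_\eta^*)u\|^2\leq C\jb{(K_\eta+C')u,u}.
$$
Taking $u$ in the range of $(K_\eta+i)^{-1}$ and passing to adjoints, we obtain
\begin{equation}\label{high}
\|(K_\eta-i)^{-1}(1-J_\eta\one_{|D|\leq R}J_\eta^*)\|\leq C(\eta+R^{-1}),\quad R\geq1 .
\end{equation}

\emph{Step 2: the effective operator.} Let $\cF_{\rm per}$ be the periodic analogue of $\cF$. By the chain rule,
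$$
(H_{\theta_\eta}-E_*)T_\eta U=T_\eta({\mathsf H}_0+\eta{\mathsf H}_1+\dots+\eta^6{\mathsf H}_6)U .
$$
Here ${\mathsf H}_0$ is the operator of the form $\gq_0$, and
\begin{gather*}
{\mathsf H}_1=\Pi\cdot B_1+B_1\cdot\Pi,\qquad{\mathsf H}_2=B_1^2+\Pi\cdot B_2+B_2\cdot\Pi,\\
B_1=D_X+\mu\nabla g_1L,\qquad B_2=(g_1\nabla\mu+\tilde\mu\nabla g_2)L .
\end{gather*}
The functions $\mu,\tilde\mu$ depend on $X$, while $\Pi$ acts in $(x,y)$. Each ${\mathsf H}_l$ is a finite sum of products of a differential operator in $X$, with trigonometric coefficients, and a bounded operator $\cF_{\rm per}\to\cF_{\rm per}^*$.

Let ${\mathsf R}:\cF_{\rm per}^*\to\cF_{\rm per}$ be the reduced inverse of ${\mathsf H}_0$, with ${\mathsf R}\Phi=0$. Given a smooth $f(X)$, set
\begin{gather*}
U_0:=f\Phi,\qquad U_1:=-{\mathsf R}{\mathsf H}_1U_0,\qquad U_2:=-{\mathsf R}({\mathsf H}_2U_0+{\mathsf H}_1U_1),\\
\tilde hf:=\jb{{\mathsf H}_2U_0+{\mathsf H}_1U_1,\Phi}.
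\end{gather*}
Since $\nabla_kF=0$ and $\partial_{g_1}F=0$, we have $\jb{{\mathsf H}_1U_0,\Phi}=0$. Therefore
\begin{equation}\label{hier}
{\mathsf H}_0U_1+{\mathsf H}_1U_0=0,\qquad{\mathsf H}_0U_2+{\mathsf H}_1U_1+{\mathsf H}_2U_0=(\tilde hf)\Phi .
\end{equation}
The operator ${\mathsf H}_1$ is linear in $D_X$ and $\mu$, with symmetric operator coefficients. It follows that
$$
\tilde h=D\cdot MD+{\mathbf b}\cdot(D\mu+\mu D)+c\mu^2+{\mathbf c}\cdot\nabla\mu+c'\tilde\mu
$$
with real constant coefficients. To identify them, replace $D_X$ by a vector $k$, and $\mu,\tilde\mu$ by constants. Then our formula for $\tilde h$ becomes the perturbation formula for the coefficient of $\eta^2$ in $F(k_*+\eta k,\vartheta_*+\eta\mu g_1+\eta^2\tilde\mu g_2)$. By Lemma \ref{lcor},
$$
M=\tfrac12\nabla_k^2F>0,\qquad{\mathbf b}=\tfrac12\partial_{g_1}\nabla_kF\neq0,\qquad c'=1 .
$$
Put ${\mathbf v}:=-M^{-1}{\mathbf b}$ and $\tilde\mu:=V+({\mathbf v}\cdot M{\mathbf v}-c)\mu^2-{\mathbf c}\cdot\nabla\mu$. Then $\tilde h=h$.

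\emph{Step 3: convergence.} A periodic partition of unity and the Sobolev inequality give
\begin{equation}\label{two}
\|T_\eta(f\Psi)\|_Y\leq C\|f\|_{{\rm H}^3}\|\Psi\|_{Y_{\rm per}},\qquad Y={\rm L}^2,\ \cF,\ \cF^*,\quad\eta\leq1 .
\end{equation}
In particular,
\begin{equation}\label{JT}
\|J_\eta f-T_\eta(f\Phi)\|\leq C\eta\|f\|_{{\rm H}^4}.
\end{equation}
Let $g=\one_{|D|\leq R}g$, $\|g\|=1$, and $f:=(h-i)^{-1}g$. Each Sobolev norm of $f$ is bounded in terms of $R$. By \eqref{hier}--\eqref{JT}, the function $u:=T_\eta(U_0+\eta U_1+\eta^2U_2)$ satisfies
$$
\|u-J_\eta f\|+\|(K_\eta-i)u-J_\eta g\|_{\cF^*}\leq C_R\,\eta .
$$
By the spectral theorem, $(K_\eta-i)^{-1}:\cF^*\to{\rm L}^2$ is bounded uniformly in $\eta$. Hence $\|(K_\eta-i)^{-1}J_\eta g-J_\eta f\|\leq C_R\eta$. Together with \eqref{high}, this yields
$$
\|(K_\eta-i)^{-1}-J_\eta(h-i)^{-1}J_\eta^*\|\leq C_R\,\eta+CR^{-1}.
$$
So \eqref{conv} holds for $\psi(E)=(E-i)^{-1}$. Since $(1-J_\eta^*J_\eta)\psi(h)\to0$ in norm, the functions satisfying \eqref{conv} form a closed $*$-algebra. The Stone--Weierstrass theorem completes the proof.
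\end{proof}

\subsection{A spectral gap with non-zero index}

\begin{lemma}\label{llan}
Let $V=0$. There exist a real trigonometric polynomial $\mu$ with frequencies in $2\pi\Q^2$ and an invertible matrix $G$ such that the following holds. The spectrum of $h$ does not meet $[3\pi,5\pi]$. Moreover, $P_hvP_h$ is Fredholm of index $-1$ on ${\rm Ran}\,P_h$, where
$$
P_h:=\one_{(-\infty,4\pi)}(h),\qquad v(X):=v_0(GX),\qquad v_0(X):=(X_1+iX_2)/\jb{X}.
$$
\end{lemma}

\begin{proof}
Both properties are stable under small perturbations in the norm resolvent sense, and under gauge transformations. With $v=v_0$, they hold for the Landau Hamiltonian $h_{\rm L}=(D-A_{\rm L})^2$, $A_{\rm L}=\pi(-X_2,X_1)$. Indeed, its spectrum is $\{2\pi,6\pi,\dots\}$, and its lowest level is spanned by $(X_1+iX_2)^le^{-\pi|X|^2/2}$, $l\geq0$. In this basis $v_0$ acts as a unilateral shift with positive weights tending to one.

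We first remove the mean flux. Subtract from the constant field $2\pi$ the $\Z^2$-translates of a smooth field of flux $2\pi$ supported in a disc of radius $r$. The result has mean zero, so it has a smooth periodic vector potential $A_r$. Outside the discs, $A_r-A_{\rm L}$ is closed with periods in $2\pi\Z$. Hence $(D-A_r)^2$ is conjugate, by a unimodular function, to an operator $h_r$ which acts as $h_{\rm L}$ outside the discs.

We claim that $h_r\to h_{\rm L}$ in the norm resolvent sense as $r\downarrow0$. Points have zero capacity in the plane. So there are smooth periodic functions $0\leq\zeta\leq1$, vanishing near the discs, for which the integral of $|\nabla\zeta|^2+(1-\zeta)^2$ over a period tends to zero. Let $u=(h_r+1)^{-1}f$ and $u'=(h_{\rm L}+1)^{-1}f'$, with $\|f\|=\|f'\|=1$. By the diamagnetic inequality, $|u|\leq(1-\Delta)^{-1}|f|\in{\rm H}^2(\R^2)$. Hence the suprema of $|u|$ over the unit squares are bounded in $\ell^2$, and
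$$
\|u\nabla\zeta\|+\|(1-\zeta)u\|=o(1)
$$
uniformly in $f$. The same holds for $u'$. Test the equation for $u$ with $\zeta u'$, that for $u'$ with $\zeta u$, and subtract. This gives
$$
\jb{f,\zeta u'}-\jb{\zeta u,f'}=\jb{(D-A_{\rm L})u,u'D\zeta}-\jb{uD\zeta,(D-A_{\rm L})u'}=o(1).
$$
Thus $\jb{f,u'}-\jb{u,f'}=o(1)$, which proves the claim.

Fix a small $r$, and approximate $A_r$ uniformly by a real $\Z^2$-periodic trigonometric polynomial $A$. Choose a rational matrix $G$ with $GMG^T$ close to the identity, such that no non-zero frequency of $A_G(X):=G^TA(GX)$ is parallel to ${\mathbf v}$. The substitution $X\mapsto GX$ turns $(D-A_G)\cdot M(D-A_G)$ into $(D-A)\cdot GMG^T(D-A)$, so the former operator has the required properties. Finally, the equation $\curl(\mu{\mathbf v})=\curl A_G$ can be solved frequency by frequency. For its solution $\mu$, the operator $h$ is gauge equivalent to $(D-A_G)\cdot M(D-A_G)$.
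\end{proof}

\begin{theorem}\label{tgap}
Assume {\rm (A)}. There exist a smooth $\theta_0$ whose gradient is $N\Z^2$-periodic for some $N$, a number $\eps>0$, and energies $E_0<E_-<E_+$ such that
\begin{equation}\label{near}
\|\nabla(\theta-\theta_0)\|_\infty\leq\eps
\end{equation}
implies
$$
H_\theta\geq E_0,\qquad\sigma(H_\theta)\cap[E_-,E_+]=\emptyset,\qquad|\Ind P_\theta|=1,
$$
where $P_\theta:=\one_{[E_0,E_-]}(H_\theta)$. In addition, we can arrange that for all such $\theta$
\begin{equation}\label{room}
\|\nabla(\theta-\theta_*)\|_\infty<\eps_0,\qquad E_+<E_*+\eps_0/2,\qquad\inf\sigma(\cH_\theta)<E_*^0+\eps_0/4 .
\end{equation}
\end{theorem}

\begin{proof}
Apply Theorem \ref{teff} to the operator $h$ of Lemma \ref{llan}. For small $\eta$, \eqref{conv} shows that $K_\eta$ has no spectrum in $[3\pi,5\pi]$. It also shows that the admissible projection $P_\eta:=\one_{(-\infty,4\pi)}(K_\eta)$ satisfies $\|P_\eta-J_\eta P_hJ_\eta^*\|\to0$.

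Since $\|(1-J_\eta^*J_\eta)P_h\|\to0$, the restriction of $J_\eta$ to ${\rm Ran}\,P_h$ differs by $o(1)$ from an isometry $W_\eta$. Put $v_\eta(x):=v(\eta x)$. As $P_h$ is bounded from ${\rm L}^2$ to ${\rm H}^4$, \eqref{JT} gives $\|(v_\eta J_\eta-J_\eta v)P_h\|\to0$. Hence
$$
P_\eta v_\eta P_\eta+1-P_\eta=W_\eta(P_hvP_h)W_\eta^*+1-W_\eta W_\eta^*+o(1)
$$
in norm. The main term on the right is unitarily equivalent to the direct sum of $P_hvP_h$ and an identity operator. So the left-hand side has index $-1$ for small $\eta$, and $|\Ind P_\eta|=1$.

Take for $\theta_0$ the function $\theta_\eta$ with a small rational $\eta$. Its gradient is a trigonometric polynomial with frequencies in $2\pi\Q^2$. Set $E_\pm:=E_*+(4\pm1)\pi\eta^2$ and $E_0:=\inf\sigma(H_{\theta_0})-\eta^2$. The resolvents of $H_\theta$ and $\cH_\theta$ depend norm-continuously on $\nabla\theta\in{\rm L}^\infty$. Therefore all the assertions hold if first $\eta$ and then $\eps$ is chosen small enough.
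\end{proof}

\section{Delocalization and the transport transition for $\cH_\theta$}\label{s4}

From now on $\theta_0$, $N$, $\eps$, $E_0$ and $E_\pm$ are those of Theorem \ref{tgap}. We fix $\lambda_*>0$ so small that the twisting \eqref{alloy} satisfies \eqref{near} whenever $|\lambda_j|\leq\lambda_*$ for all $j$. Subsection \ref{ss41} treats arbitrary perturbations of $\theta_0$, and Subsection \ref{ss42} those of Anderson type.

\subsection{Arbitrary perturbations of the twisting}\label{ss41}
We use the following result of Asch, Bourget and Joye, which was applied to lattice edge states in \cite{bw}.

\begin{pr}[\cite{abj}]\label{pabj}
Let $U$ be a unitary operator and $\Lambda$ an orthogonal projection. Assume that $[U,\Lambda]$ is of trace class and that $\Lambda U\Lambda$ has non-zero index on ${\rm Ran}\,\Lambda$. Then the absolutely continuous spectrum of $U$ is the whole unit circle.
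\end{pr}

\begin{theorem}\label{tac}
If $\theta$ satisfies \eqref{near}, then $[E_-,E_+]\subset\sigma_{\rm ac}(\cH_\theta^+)$.
\end{theorem}

\begin{proof}
Choose $\psi\in C_0^\infty(\R;[0,1])$ with $\psi=1$ on $[0,E_-]$, $\psi'<0$ on $(E_-,E_+)$, and $\psi=0$ on $[E_+,\infty)$. Put
$$
Y:=\psi(H_\theta^+),\qquad U:=e^{2\pi iY},\qquad\Lambda:=\one_{\{x_1<0\}}.
$$
We have $\psi(H_\theta)=P_\theta$, while $\psi^2-\psi$ and $e^{2\pi i\psi}-1$ vanish on $\sigma(H_\theta)$. Lemma \ref{lloc} bounds the trace norm of $\chi_i(U-1)\chi_j$ by $C_K\jb{i-j}^{-K}\jb{j_2}^{-K}$. Hence $[U,\Lambda]$ is of trace class. The same lemma shows that
\begin{equation}\label{cone}
(Y^2-Y)\one_S,\qquad(U-1)\one_S,\qquad(Y-P_\theta)\one_{S\cap\{x_2>0\}}\quad\text{are compact},
\end{equation}
where $S:=\{|x_2|\geq|x_1|\}$.

Let $\xi$ be a continuous function of $x/|x|$, with values in $[0,1]$, which coincides with $\Lambda$ outside $S$. Modulo compact operators, $Y$ and $\xi$ commute and $(Y^2-Y)(\xi^2-\xi)=0$. So their joint spectrum in the Calkin algebra lies on the boundary of the square $[0,1]^2$. Consequently there is an integer $n_0$ such that $f(Y,\xi)$ has index $n_0\deg f$ for every continuous function $f$ without zeros on that boundary. The functions
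$$
f_1(s,t)=1+s(e^{2\pi it}-1),\qquad f_2(s,t)=1+(e^{2\pi is}-1)t
$$
have degrees $1$ and $-1$. Let $v$ equal $e^{2\pi i\xi}$ for $x_2>0$ and $1$ for $x_2\leq0$; it has degree one. By \eqref{cone}, modulo compact operators,
$$
f_1(Y,\xi)=P_\theta vP_\theta+1-P_\theta,\qquad f_2(Y,\xi)=\Lambda U\Lambda+1-\Lambda .
$$
Thus $\Lambda U\Lambda$ has index $-\Ind P_\theta\neq0$, and Proposition \ref{pabj} applies. The map $e^{2\pi i\psi}$ is a diffeomorphism of $(E_-,E_+)$ onto the circle without the point $1$, and it equals $1$ elsewhere on $[0,\infty)$. Hence $[E_-,E_+]\subset\sigma_{\rm ac}(H_\theta^+)\subset\sigma_{\rm ac}(\cH_\theta^+)$.
\end{proof}

Next we exclude, for the full layer, the conclusions which a multiscale analysis would give (cf.\ \cite{gk}).

\begin{theorem}\label{tnoloc}
Let $\theta$ satisfy \eqref{near}, and $I:=[E_0,E_-]$. Then $\cH_\theta$ is not completely localized in $I$, that is, at least one of the following statements fails:
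\begin{itemize}
\item the spectrum of $\cH_\theta$ in $I$ is pure point, with finite multiplicities;
\item for some $s\geq1$ and all $K$, $\ \sup_t\|\chi_ie^{-it\cH_\theta}\one_I(\cH_\theta)\chi_j\|\leq C_K\jb{j}^s\jb{i-j}^{-K}$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that both hold, and put $V_t:=e^{-itH_\theta}P_\theta$. Interpolating the second statement with $\|V_t\|\leq1$ and using \eqref{comm}, we get
$$
\|\chi_i[V_t,\Theta]\chi_j\|\leq C\jb{j}^{-1/2}\jb{i-j}^{-3}.
$$
By the Schur test, $\|(V_t^*\Theta V_t-P_\theta\Theta)\one_{>R}\|\leq CR^{-1/2}$ uniformly in $t$. The time averages of $V_t^*\Theta V_t$ converge weakly to $B:=\sum_EP_E\Theta P_E$, where $P_E$ are the eigenprojections of $H_\theta$ in $I$. So $B$ obeys the same bound. Since $\one_{\leq R}P_\theta$ is compact for every $R$, the operator $B-P_\theta\Theta P_\theta=(B-P_\theta\Theta)P_\theta$ is compact. Hence $B$ is Fredholm on ${\rm Ran}\,P_\theta$, of index $\pm1$. This is impossible for a direct sum of finite square matrices.
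\end{proof}

\subsection{Anderson-type twisting}\label{ss42}
Write $H_\omega$, $\cH_\omega$, $P_\omega$ for the operators corresponding to \eqref{alloy}. The density of states of $H_\omega$ per cell is the measure $\nu(\Delta):=\E\|\one_\Delta(H_\omega)\chi_0\|_2^2$. The operator is not monotone in the $\lambda_j$. To prove a Wegner estimate, we combine Lemma \ref{ldec} (iii) with the vector field and spectral shift arguments of \cite{chn,hk}.

\begin{pr}\label{pweg}
Let $\lambda_0$ have a density $\varrho$ of bounded variation, supported in $[-\lambda_*,\lambda_*]$, and let $s\in(0,1)$. For every square $\Omega$ of side at least one and every interval $\Delta\subset[0,E_*+\eps_0/2]$, we have
\begin{equation}\label{weg}
\E\Tr\one_\Delta(H_\omega^\Omega)\leq C_s|\Delta|^s|\Omega| .
\end{equation}
The same holds for $\cH_\omega^\Omega$ with $E_*^0$ in place of $E_*$. Moreover, $\nu(\Delta)\leq C_s|\Delta|^s$ for all intervals $\Delta\subset[E_0,E_-]$.
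\end{pr}

\begin{proof}
We may assume that $|\Delta|$ is small. Let $f$ be smooth and decrease from $1$ to $0$ within the concentric interval of length $2|\Delta|$, with $|f'|\leq C/|\Delta|$ everywhere and $-f'\geq1/(2|\Delta|)$ on $\Delta$. Lemma \ref{ldec} (iii) applies to the eigenfunctions of $H^\Omega_\omega$ with eigenvalues in the support of $f'$. Hence, by the Feynman--Hellmann formula,
$$
\Tr\one_\Delta(H_\omega^\Omega)\leq-2|\Delta|\Tr f'(H_\omega^\Omega)\leq-4|\Delta|\sum_jc_j\,\partial_{\lambda_j}\Tr f(H_\omega^\Omega).
$$
The sum has $O(|\Omega|)$ non-zero terms. Take expectations and integrate by parts against $\varrho$. Then \eqref{weg} follows once we show that
\begin{equation}\label{ssf}
|\Tr f(H')-\Tr f(H'')|\leq C_s|\Delta|^{s-1}
\end{equation}
for any two realizations $H',H''$ of $H_\omega^\Omega$ which differ in a single $\lambda_j$.

Fix $\psi\in C_0^\infty(\R)$ which is non-increasing on $[0,\infty)$ and has $\psi'<0$ on $[0,E_*+\eps_0]$. On $[0,\infty)$ we can write $f=\tilde f\circ\psi$, where $\tilde f$ is monotone, takes values in $[0,1]$, vanishes at zero, and has Lipschitz constant $O(1/|\Delta|)$. Put $Z:=\psi(H')-\psi(H'')$, and let $S$ be the square of side $R$ centred at $j$. By Lemma \ref{lloc} (ii), $\|Z(1-\one_S)\|=O(R^{-K})$ for all $K$. By (ii) and (iii), $Z\one_S$ is within $O(R^{-K})$ of an operator of rank $O(R^2)$. So the $l$-th singular value of $Z$ is $O(l^{-K})$ for all $K$, uniformly in $\Omega$ and in the realizations.

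Split $Z$ into a self-adjoint part of rank at most $l$ and a remainder of trace norm $O(l^{1-K})$. Eigenvalue interlacing for the former and Lidskii's inequality for the latter bound the left-hand side of \eqref{ssf} by $l+C_K|\Delta|^{-1}l^{1-K}$. The choice $l\asymp|\Delta|^{-1/K}$ with large $K$ gives \eqref{ssf}.

For $\cH^\Omega_\omega$ we use the remark after Lemma \ref{ldec} instead. Finally, the trace norm version of Lemma \ref{lloc} (ii) shows that $N^2|\Omega|^{-1}\E\Tr\varphi(H^\Omega_\omega)\to\int\varphi\,d\nu$ for all $\varphi\in C_0^\infty(\R)$ as $\Omega$ grows. This gives the bound on $\nu$.
\end{proof}

\begin{theorem}\label{ttrans}
Let $\varrho$ be as in Proposition \ref{pweg}, and let $\cX\in C_0^\infty(-\infty,E_+)$ equal one on $[E_0,E_-]$. Then \eqref{diff} holds.
\end{theorem}

\begin{proof}
Suppose, on the contrary, that ${\mathsf M}_p(\cX,T)\leq CT^a$ for all $T\geq1$, with $0<a<p/2-1$. For an interval $\Delta\subset[E_0,E_-]$, write $P_\Delta:=\one_\Delta(H_\omega)$. All constants below are independent of $\Delta$.

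\emph{Step 1: decay of $P_\Delta$.} Set
$$
m_R(t):=\sum_{|j|>R}\E\|\chi_je^{-itH_\omega}P_\omega\chi_0\|_2^2 .
$$
Taking adjoints and using stationarity, we see that $m_R$ is even. Since $\cX(H_\omega)=P_\omega$, we have $\int_0^Tm_R\,dt\leq CR^{-p}T^{a+1}$.

Let $\varphi$ be a Schwartz function with $\int\varphi=1$ and Fourier transform supported in $[-1,1]$. For $T\geq2$ let $f_T$ be the convolution of $\one_\Delta$ with $T\varphi(T\,\cdot)$. Then $|\one_\Delta-f_T|(E)\leq C\jb{T\dist(E,\partial\Delta)}^{-2}$. By Proposition \ref{pweg},
$$
\E\|(P_\Delta-f_T(H_\omega)P_\omega)\chi_0\|_2^2\leq C_sT^{-s}.
$$
On the other hand, $f_T(E)=\int_{-T}^Tc(t)e^{-itE}dt$ with $|c(t)|\leq C\jb{t}^{-1}$. The Cauchy--Schwarz inequality and a dyadic decomposition in $t$ now give
$$
\sum_{|j|>R}\E\|\chi_jP_\Delta\chi_0\|_2^2\leq C_sT^{-s}+CR^{-p}T^a\ln T .
$$
Take $T=R^b$. Since $p-2a>2$, we can choose $b>2$ and $s<1$ with $bs>2$ and $p-ab>2$. Hence, for some $\kappa\in(0,1)$,
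\begin{equation}\label{sob}
\sum_j\jb{j}^{2+\kappa}\,\E\|\chi_jP_\Delta\chi_0\|_2^2\leq C .
\end{equation}

\emph{Step 2: the index of $P_\Delta$.} Split $[P_\Delta,\Theta]\one_{>R}$ into the blocks $\chi_i[P_\Delta,\Theta]\chi_j$, $|j|>R$. By \eqref{comm} and the Schur test, the blocks with $|i-j|\leq\jb{j}^{1/4}$ form an operator of norm $O(R^{-1/4})$. By \eqref{comm} and \eqref{sob}, the expected squared Hilbert--Schmidt norm of the rest is at most $C\sum_{|j|>R}\jb{j}^{-2-\kappa/4}$. Therefore
$$
\E\|[P_\Delta,\Theta]\one_{>R}\|^2\leq CR^{-\kappa/4}.
$$
It follows that $P_\Delta$ is almost surely admissible. Its index is a translation invariant random variable, so it is almost surely constant. Further,
$$
\E\|[P_\Delta,\Theta]\one_{\leq R}\|^2\leq4\,\E\|P_\Delta\one_{\leq R}\|_2^2\leq CR^2|\Delta|^s .
$$
Taking first $R$ large and then $|\Delta|$ small, we obtain $\E\|[P_\Delta,\Theta]\|^2<1$. Thus $\Ind P_\Delta=0$ with positive probability, and hence almost surely.

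Finally, divide $[E_0,E_-]$ into finitely many such short intervals. By additivity $\Ind P_\omega=0$ almost surely, which contradicts Theorem \ref{tgap}.
\end{proof}

It remains to treat the insulating side of the transition. Here we use the single-energy multiscale analysis of \cite{fs,dk}. Since our operator lies outside the usual framework, we give the argument.

\begin{theorem}\label{tloc}
Let $\lambda_0$ have a density $\varrho\in C_0^\infty(\R)$ whose support is an interval $[\lambda^-,\lambda^+]\subset[-\lambda_*,\lambda_*]$. Then there is $\delta_0>0$ such that ${\mathsf M}_p(\cX,T)=O(T^a)$ for all $p,a>0$ and all $\cX\in C_0^\infty(-\infty,\Sigma_0+\delta_0)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the tail at $\Sigma_0$.} Testing with compactly supported functions shows that $\cH_\omega\geq\Sigma_0$ for every configuration in $[\lambda^-,\lambda^+]^{\Z^2}$. Let $\Omega$ be a square, and let $\delta'>0$ be small. Suppose that all $\lambda_j$ on which $\cH_\omega^\Omega$ depends lie at distance at least $C\delta'$ from $\lambda^\pm$. Then $\cH_\omega^\Omega\geq\Sigma_0+\delta'$. Otherwise, by \eqref{room} and the remark after Lemma \ref{ldec}, moving these $\lambda_j$ by a multiple of $(c_j)$ within $[\lambda^-,\lambda^+]$ would push the lowest eigenvalue below $\Sigma_0$. Since $\varrho$ vanishes to infinite order at $\lambda^\pm$,
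\begin{equation}\label{tail}
{\mathbb P}\big(\inf\sigma(\cH_\omega^\Omega)<\Sigma_0+\delta'\big)\leq C_K|\Omega|\,(\delta')^K\quad\text{for all }K .
\end{equation}

\emph{Step 2: induction on scales.} Fix a large $\ell_0$, and put $\delta_0:=1/\ell_0$ and $I_0:=[\Sigma_0-1,\Sigma_0+\delta_0]$. Let ${\rm Re}\,z\in I_0$ and $0<{\rm Im}\,z\leq1$. For a square $\Omega$, let $\Omega^{\rm in}$ be its central third and $\Omega^{\rm out}$ its inner boundary belt of width one. If $u$ solves $(\cH_\omega-z)u=0$ over $\Omega$, with the Dirichlet condition on $\partial m$, then a cut-off and the Caccioppoli inequality give
\begin{equation}\label{gri}
\|\one_Su\|\leq C\|\one_S(\cH_\omega^\Omega-z)^{-1}\one_{\Omega^{\rm out}}\|\,\|\one_{\Omega^{\rm out}}u\|,\quad S\subset\Omega\setminus\Omega^{\rm out}.
\end{equation}
Call a square of side $\ell$ \emph{bad} if $\|\one_{\Omega^{\rm in}}(\cH_\omega^\Omega-z)^{-1}\one_{\Omega^{\rm out}}\|>\exp(-\ell^{1/4})$. Let $p_\ell$ be the supremum of the probability of this event over $\Omega$ and $z$. If $\ell=\ell_0$ and $\cH_\omega^\Omega\geq\Sigma_0+2\delta_0$, the Combes--Thomas estimate bounds this norm by $C\ell_0\exp(-c\ell_0^{1/2})$. So \eqref{tail} gives $p_{\ell_0}\leq\ell_0^{-11}$ for large $\ell_0$.

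Now let $\Omega$ have side $\ell'=\ell^2$. Consider the at most $9\ell'$ subsquares of side $\ell$ centred in $(\ell/3)\Z^2$, and ten fixed disjoint concentric square frames of width $\ell'/40$ lying between $\Omega^{\rm in}$ and $\Omega^{\rm out}$. By independence, except with probability $(9\ell'p_\ell)^5$, there are no five bad subsquares at mutual distances at least $\ell$. Then the bad subsquares are covered by four sets of diameter $O(\ell)$, so some frame meets none of them. By Proposition \ref{pweg}, except with probability $C\ell'^2\exp(-\ell'^{1/4}/2)$, the resolvents for $\Omega$ and for the ten squares bounded by the middle lines of the frames have norm at most $\exp(\ell'^{1/4})$.

Let $u=(\cH_\omega^\Omega-z)^{-1}\one_{\Omega^{\rm out}}f$ with $\|f\|=1$. Apply \eqref{gri} to the square bounded by the middle line of the free frame. Then iterate \eqref{gri} $c\ell$ times with subsquares of that frame. The belt of a subsquare is covered by a bounded number of central thirds, so each iteration gains at least a factor $1/2$. Hence
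$$
\|\one_{\Omega^{\rm in}}u\|\leq C\ell'\,2^{-c\ell}\exp(2\ell'^{1/4})\leq\exp(-\ell'^{1/4}).
$$
We have shown that $p_{\ell'}\leq(9\ell'p_\ell)^5+C\ell'^2\exp(-\ell'^{1/4}/2)$. For $\ell_r:=\ell_0^{2^r}$ and large $\ell_0$, induction gives $p_{\ell_r}\leq\ell_r^{-11\cdot2^r}$.

Given $i,j$ far apart, choose $r$ with $\ell_r\leq|i-j|/2<\ell_{r+1}$, and apply \eqref{gri} to the square of side $\ell_r$ centred at the cell $i$. We obtain
\begin{equation}\label{green}
\E\|\chi_i(\cH_\omega-z)^{-1}\chi_j\|^2\leq C_K({\rm Im}\,z)^{-2}\jb{i-j}^{-K}\quad\text{for all }K .
\end{equation}

\emph{Step 3: the moments.} We may assume that $\cX$ is supported in the interior of $I_0$. By Plancherel's theorem,
$$
\int_0^T\|\chi_je^{-it\cH_\omega}\cX(\cH_\omega)\chi_0\|_2^2\,dt\leq C\int_\R\|\chi_j(\cH_\omega-E-i/T)^{-1}\cX(\cH_\omega)\chi_0\|_2^2\,dE .
$$
For $E\in I_0$ we use \eqref{green}, together with Lemma \ref{lloc} for $\cX$. For $E\notin I_0$ we apply Lemma \ref{lloc} to the functions $\jb{E}(\cdot-E-i/T)^{-1}\cX$, which form a bounded subset of $C_0^\infty(\R)$. So the expectation of the right-hand side is $O(T^2\jb{j}^{-K})$ for all $K$. Hence the cells with $|j|>T^{a/p}$ contribute $O(1)$ to ${\mathsf M}_p(\cX,T)$. The remaining cells contribute $O(T^a)$.
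\end{proof}

\end{document}
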